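\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fpmod}[1]{\textup{\textsf{fpmod}}(#1)}
\newcommand{\Mod}[1]{\textup{\textsf{Mod}}(#1)}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Right Ore epimorphisms and universal localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schofield showed that the finitely presented modules over a universal localisation are obtained from those over the original ring by right Ore localisation. We determine all the ring homomorphisms for which this is true. Those with vanishing $\Tor_1$ are exactly the universal localisations at maps between projective left modules that need not be finitely generated. Those for which it is enough to invert maps with projective codomain are exactly the silting epimorphisms. It follows that flat epimorphisms are silting over every ring, and that silting epimorphisms are closed under composition.
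\end{abstract}

\section{Introduction}

This paper determines the exact range of a theorem of Schofield, and uses the answer to recognise the ring epimorphisms that come from inverting maps between infinitely generated projective modules. The theorem \cite{Sev} concerns a set $\Sigma$ of maps between finitely generated projective modules over a ring $R$. It says that $\fpmod{R_\Sigma}$, the category of finitely presented right modules over the universal localisation, is the localisation of $\fpmod{R}$ at the severe right Ore set generated by $\Sigma$ (section \ref{sec:sev} recalls the definitions). We call a ring homomorphism $\phi\colon R\to S$ a \emph{right Ore epimorphism} if $-\otimes_R S$ identifies $\fpmod{S}$ with the localisation of $\fpmod{R}$ at some severe right Ore set.

Our main result, theorem \ref{th:main}, removes the hypothesis of finite generation from Schofield's theorem and supplies a converse. It says that \emph{$\phi$ is the universal localisation at a set of maps between arbitrary projective left modules if and only if $\phi$ is a right Ore epimorphism and $\Tor_1^R(S,S)=0$.} With no condition on $\Tor_1$, we show that $\phi$ is a right Ore epimorphism if and only if $S$ is generated over $R$ by the entries of the inverse of a row-finite matrix over $R$ (theorem \ref{th:inverse}).

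Between Schofield's case and ours lie the silting epimorphisms of Angeleri H\"ugel, Marks and Vit\'oria \cite{AMV2}. Marks and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{MS} proved that every ordinary universal localisation is silting, and that every silting epimorphism is a localisation at maps between countably generated projective modules. Here `countably' cannot be replaced by `finitely'; see also \cite{AMSTV}. We prove that there is nevertheless a description by finite data: \emph{the silting epimorphisms are precisely the right Ore epimorphisms whose severe right Ore set can be generated by maps from finitely presented modules to finitely generated projective modules} (theorem \ref{th:silting}). One consequence is that every flat epimorphism is silting. For commutative rings this is the main theorem of \cite{Sto}, where the converse is also proved. Other consequences are that silting epimorphisms compose, and that every epimorphism between finite dimensional algebras with vanishing $\Tor_1$ is silting.

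One would like Schofield's theorem to hold for every epimorphism, or at least for every epimorphism with vanishing $\Tor_1$. Both statements are false. For commutative rings the theorem holds exactly when $S$ is flat over the image of $R$ (theorem \ref{th:comm}). In the last section we show that it can hold on one side only, and that it can fail with vanishing $\Tor_1$ even over a finite dimensional algebra.

The formal part of the argument, lemma \ref{lem:define}, is not new. Its proof is Schofield's, and the general relation between finitary orthogonality classes and categories of fractions is due to H\'ebert, Ad\'amek and Rosick\'y \cite{HAR}. Our rational elements are a one-sided form of Cohn's rational closure \cite[chapter 7]{Cohn}. The use of sequences of matrices and of the Mittag-Leffler condition follows ideas of Whitehead \cite{Whi} and of Bazzoni and Herbera \cite{BH}. Other borrowings are noted where they occur.

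\section{Severe right Ore sets}
\label{sec:sev}

Throughout, $\phi\colon R\to S$ is a homomorphism of rings with identity. Modules are right modules unless we say otherwise, unmarked tensor products are over $R$, and $\fpmod{R}$ is treated as a small category. When $\phi$ is an epimorphism, restriction of scalars is full and faithful and we regard $S$-modules as special $R$-modules. They are closed under extensions if and only if $\Tor_1^R(S,S)=0$ \cite[theorem 4.8]{Book}. We keep the terminology of \cite{Sev}, although we compose maps from right to left.

A set $\sigma$ of maps in $\fpmod{R}$ is a \emph{severe right Ore set} if it contains the isomorphisms, is closed under composition and under pushout along arbitrary maps, and contains the canonical map $C\to\cok a$ whenever $a\colon B\to C$ satisfies $as=0$ for some $s\in\sigma$. Such a set admits a calculus of fractions \cite{GZ}. Write $[M]$ for the image of $M$ in the localisation $\fpmod{R}_\sigma$. Every map $[M]\to[L]$ has the form $t^{-1}a$, with $a\colon M\to L_t$ and with $t\colon L\to L_t$ in $\sigma$, and it is zero if and only if $ua=0$ for some $u\in\sigma$. The maps in $\sigma$ with domain $L$ form a filtered system. Putting $L_\sigma=\varinjlim L_t$, we therefore have
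\begin{equation}\label{eq:hom}
\Hom([M],[L])=\Hom_R(M,L_\sigma),
\end{equation}
as in \cite[section 2]{Sev}.

For a set $\Sigma$ of maps in $\fpmod{R}$, let $\Sigma^\perp$ be the class of all modules $X$ such that $\Hom(s,X)$ is bijective for every $s\in\Sigma$. The maps $s$ for which a given module has this property form a severe right Ore set. Hence $\Sigma^\perp=\sigma^\perp$, where $\sigma$ is the severe right Ore set generated by $\Sigma$. For the same reason the set $\sigma_\phi$ of all maps inverted by $-\otimes S$ is a severe right Ore set.

We say that $\Sigma$ \emph{defines} $\phi$ if $\Sigma\subseteq\sigma_\phi$ and the induced functor $\fpmod{R}_\sigma\to\fpmod{S}$ is an equivalence. Thus $\phi$ is a right Ore epimorphism when some set defines it.

\begin{lemma}\label{lem:define}
Let $\Sigma\subseteq\sigma_\phi$ generate the severe right Ore set $\sigma$. The following are equivalent.
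\begin{enumerate}
\item[(i)] $\Sigma$ defines $\phi$.
\item[(ii)] As a map of right modules, $\phi$ is the direct limit of a filtered system of maps $R\to L$ in $\sigma$.
\item[(iii)] $\phi$ is an epimorphism and $\Sigma^\perp=\Mod{S}$.
\end{enumerate}
When they hold, $L\otimes S\cong L_\sigma$ for every finitely presented $L$.
\end{lemma}
\begin{proof}
Given (i), equation \eqref{eq:hom} identifies $R\to R_\sigma$ with $\phi$, which is (ii).

Given (ii), the map $\phi\otimes S$ is a direct limit of isomorphisms, so $\phi$ is an epimorphism. Every $S$-module lies in $\Sigma^\perp$. If $X\in\Sigma^\perp$, then $\Hom_R(S,X)=\varprojlim\Hom_R(L,X)=X$, so $X$ is an $S$-module.

Assume (iii). By \eqref{eq:hom}, $L_\sigma$ lies in $\Sigma^\perp$, so $L_\sigma\cong L_\sigma\otimes S\cong L\otimes S$. Using \eqref{eq:hom} again, we see that the functor to $\fpmod{S}$ is full and faithful. A finitely presented $S$-module is the cokernel of a map $S^q\to S^p$. This map has the form $(t\otimes S)^{-1}(a\otimes S)$, so the module is isomorphic to $(\cok a)\otimes S$.
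\end{proof}

Condition (iii) also shows the following. If $\Sigma$ defines a composite $R\to R'\to S$ whose first factor is an epimorphism, then $\Sigma\otimes R'$ defines the second factor.

\section{Right Ore epimorphisms}

We turn the definition into a statement about linear equations. A $p\times q$ matrix $A$ over $R$ acts on columns, giving a map $R^q\to R^p$ of right modules with cokernel $\cok A$; we allow $p=0$. Let $\cA$ be the set of finite matrices over $R$ that have a right inverse over $S$. Equivalently, $A\in\cA$ when $(\cok A)\otimes S=0$.

We call an element of $S$ \emph{right rational} if it is an entry of a row $x$ over $S$ such that $xA=b$, for some $A\in\cA$ and some row $b$ over $R$. To such a system we attach the module $L$ with generators $g,\xi_1,\dots,\xi_p$ and relations $\xi A=gb$, and the map $t\colon R\to L$ with $t(1)=g$. If $m$ is an element of an $S$-module, then $\xi A=mb$ has the unique solution $\xi=mx$. Hence $t\in\sigma_\phi$.

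\begin{lemma}\label{lem:rational}
The ring homomorphism from the endomorphism ring of $[R]$ in $\fpmod{R}_{\sigma_\phi}$ to $S$ is injective, and its image is the set of right rational elements. In particular these form a subring containing $\phi(R)$.
\end{lemma}
\begin{proof}
If $t^{-1}a$ has image zero then $a\otimes S=0$. The map to $\cok a$ then lies in $\sigma_\phi$ and kills $a$, so $t^{-1}a=0$.

For a system $xA=b$ and the map $t$ attached to it, $x_i$ is the image of $t^{-1}a$, where $a(1)=\xi_i$. Conversely, take $t,a\colon R\to L$ with $t\in\sigma_\phi$. Present $L$ by generators $g=t(1)$, $\xi_1=a(1),\xi_2,\dots,\xi_p$ and relations $\xi A=gb$. Then $\cok A\cong\cok t$, so $A\in\cA$. The images of the $\xi_i$ in $L\otimes S\cong S$ solve $xA=b$, and the first of them is the image of $t^{-1}a$.
\end{proof}

\begin{theorem}\label{th:cramer}
The following are equivalent: $\phi$ is a right Ore epimorphism; $\sigma_\phi$ defines $\phi$; every element of $S$ is right rational.
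\end{theorem}
\begin{proof}
If some set defines $\phi$, then every element of $S$ is the image of a fraction with denominator in $\sigma_\phi$, and so is right rational. If every element is right rational, then $R_{\sigma_\phi}\cong S$ by lemma \ref{lem:rational}, and $\sigma_\phi$ defines $\phi$ by lemma \ref{lem:define}.
\end{proof}

This gives a first supply of examples.

\begin{lemma}\label{lem:supply}
An epimorphism $\phi$ is right Ore if it is surjective, or if $S$ is finitely presented as a right $R$-module, or if $S$ is flat as a left $R$-module. A composite of right Ore epimorphisms is right Ore.
\end{lemma}
\begin{proof}
The first case is clear, and in the second $\phi$ itself lies in $\sigma_\phi$. In the third we use the usual argument for flat epimorphisms. Let $x\in S$ and $J=\{r\in R: xr\in\phi(R)\}$. Then $R/J$ embeds in $\cok\phi$, which is killed by $-\otimes S$. Hence $JS=S$, and some row $A\in\cA$ has its entries in $J$. So $x$ is right rational.

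Let $\phi$ and $\psi\colon S\to S'$ be right Ore and let $X\in\sigma_{\psi\phi}^\perp$. Since $\sigma_\phi\subseteq\sigma_{\psi\phi}$, $X$ is an $S$-module. Every map in $\sigma_\psi$ is isomorphic to some $a\otimes S$, and then $a\in\sigma_{\psi\phi}$. Thus $X\in\sigma_\psi^\perp=\Mod{S'}$, and lemma \ref{lem:define} applies.
\end{proof}

For commutative rings there are no further examples.

\begin{theorem}\label{th:comm}
Let $R$ be commutative. An epimorphism $\phi$ is right Ore if and only if $S$ is flat over $\phi(R)$.
\end{theorem}
\begin{proof}
By theorem \ref{th:cramer} we may assume that $R\subseteq S$, and then flatness is sufficient by lemma \ref{lem:supply}. Suppose that $\phi$ is right Ore. The ring $S$ is commutative \cite[corollary 1.2]{Sil}. Let $\q$ be a prime of $S$ and $\p=\q\cap R$. For $t\colon R\to L$ in $\sigma_\phi$ we have $(\cok t)\otimes S=0$, so $(\cok t)_\p=0$ by Nakayama's lemma. Taking the direct limit gives $S_\p=R_\p$. So $S_\q$ is flat over $R$ for every $\q$, and $S$ is flat.
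\end{proof}

In particular the epimorphism $\Z\to\Q\times\Z/p\Z$ is not right Ore.

\section{Universal localisation at arbitrary projective modules}
\label{sec:big}

The projective modules in this section are left modules. A row-finite $I\times J$ matrix $\theta$ acts on rows, giving a map $R^{(I)}\to R^{(J)}$ of free left modules. For a left module $N$, the map $\Hom(\theta,N)\colon N^J\to N^I$ is $z\mapsto\theta z$. For any map $\theta$ between projective left modules, we write $\cD_\theta$ for the class of $N$ such that $\Hom(\theta,N)$ is surjective, and $\cX_\theta$ for the class of $N$ such that it is bijective. For a finite $p\times q$ matrix $A$ we put
\[
K(A,N)=\{z\in N^q: Az=0\}.
\]

Our task is to assemble matrices that are only right invertible over $S$ into one that is invertible over $S$. A \emph{successor} of $A\in\cA$ is a pair $(A',Z)$ of finite matrices over $R$ such that
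\[
A'\in\cA,\qquad A'=\begin{pmatrix}AZ\\ D\end{pmatrix}\text{ for some }D,\qquad ZK(A',S)=0.
\]
It is \emph{strict} if there is a finite matrix $B$ over $R$, with $A'B=0$ and $ZB=0$ over $R$, whose columns generate the right $S$-module $K(A',S)$. Strict successors will be needed in the next section, under the following hypothesis.
\begin{itemize}
\item[$(*)$] $\phi$ is the direct limit of a filtered system of maps $R\to L$ in $\sigma_\phi$ with $\Tor_1^R(L,S)=0$.
\end{itemize}

\begin{lemma}\label{lem:successor}
Let $\phi$ be right Ore and $A\in\cA$. Let $N$ be a left module with $S\otimes N=0$, and let $z\in K(A,N)$. Then $A$ has a successor $(A',Z)$ with $z\in ZK(A',N)$. If $(*)$ holds, the successor can be chosen strict.
\end{lemma}
\begin{proof}
Let $A$ be $p\times q$ and let $A^-$ be a right inverse over $S$. By lemma \ref{lem:define}, $R^q\to S^q$ is a direct limit of maps $t\colon R^q\to L$ in $\sigma_\phi$. Choose $t$ so that $A^-\colon R^p\to S^q$ factors through $L$ and $t\otimes N$ kills $z$. The second requirement can be met because $S^q\otimes N=0$.

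Present $L$ as the cokernel of $\col{U}{C}\colon R^l\to R^q\oplus R^k$, with $t$ induced by the inclusion of $R^q$. Then $\cok C\cong\cok t$, so $C\in\cA$. Lift the map $R^p\to L$ to $\col{G}{H}\colon R^p\to R^q\oplus R^k$. The map $L\to S^q$ is induced by a matrix $(1\ \ Y)$ over $S$, and
\[
U+YC=0,\qquad G+YH=A^-.
\]
Put
\[
Z=(U\ \ G),\qquad A'=\begin{pmatrix}AU&AG\\ C&H\end{pmatrix}.
\]
Over $S$ we have
\[
\begin{pmatrix}1&AY\\0&1\end{pmatrix}A'=\begin{pmatrix}0&1\\ C&H\end{pmatrix}.
\]
Hence $A'\in\cA$ and $K(A',S)=K(C,S)\oplus0$. As $U=-YC$, this module is killed by $Z$. Since $t\otimes N$ kills $z$, there is $y\in N^l$ with $Uy=z$ and $Cy=0$. Then $\col{y}{0}$ lies in $K(A',N)$, and $Z$ sends it to $z$.

If $(*)$ holds we may take $\Tor_1^R(L,S)=0$. This says that the kernel of $\col{U}{C}$ over $S$ is generated by the image of its kernel over $R$. The kernel over $S$ is $K(C,S)$, a direct summand of $S^l$. It is therefore generated by the columns of a finite matrix $E$ over $R$ with $UE=0$ and $CE=0$. Take $B=\col{E}{0}$.
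\end{proof}

A \emph{tower} is a sequence $A_0,A_1,\dots$ in $\cA$ with matrices $Z_n$ such that $(A_{n+1},Z_n)$ is a successor of $A_n$ for each $n$. It is \emph{strict} if all these successors are strict. Write $A_{n+1}=\col{A_nZ_n}{D_{n+1}}$ and $D_0=A_0$. The \emph{matrix of the tower} is the row-finite matrix
\[
\begin{pmatrix}
D_0&0&0&\cdots\\
1&-Z_0&0&\cdots\\
0&D_1&0&\cdots\\
0&1&-Z_1&\cdots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.
\]
For every left module $N$, the maps $Z_n$ make the groups $K(A_n,N)$ into an inverse system.

\begin{lemma}\label{lem:tower}
Let $\theta$ be the matrix of a tower and $N$ a left module. The kernel of $\Hom(\theta,N)$ is $\varprojlim K(A_n,N)$. If $N\in\cD_{A_n}$ for all $n$ and the inverse system satisfies the Mittag-Leffler condition, then $N\in\cD_\theta$. Moreover $S\otimes\theta$ is an isomorphism.
\end{lemma}
\begin{proof}
The image of $(z_n)$ under $\theta$ has components $D_nz_n$ and $z_n-Z_nz_{n+1}$. If these all vanish then $A_nz_n=0$ by induction on $n$, and the first statement follows.

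For the second we must solve $D_nz_n=v_n$ and $z_n-Z_nz_{n+1}=u_n$. Put $w_0=v_0$ and $w_{n+1}=\col{w_n-A_nu_n}{v_{n+1}}$, and choose $y_n$ with $A_ny_n=w_n$. Then $D_ny_n=v_n$, and $d_n=u_n-y_n+Z_ny_{n+1}$ lies in $K(A_n,N)$. The Mittag-Leffler condition makes $\varprojlim^1$ vanish, so $d_n=k_n-Z_nk_{n+1}$ with $k_n\in K(A_n,N)$. Take $z_n=y_n+k_n$.

Now let $N$ be an $S$-module. Each $A_n$ is split surjective over $S$, so $N\in\cD_{A_n}$ and $K(A_n,N)=K(A_n,S)\otimes_SN$. The maps in the inverse system are therefore zero, and $\Hom(\theta,N)$ is bijective. As this holds for all $S$-modules, $S\otimes\theta$ is an isomorphism.
\end{proof}

We can now describe all right Ore epimorphisms by means of inverse matrices.

\begin{theorem}\label{th:inverse}
The homomorphism $\phi$ is a right Ore epimorphism if and only if there is a row-finite matrix $\theta$ over $R$ that has a row-finite inverse over $S$ whose entries, together with $\phi(R)$, generate $S$.
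\end{theorem}
\begin{proof}
Suppose that $\theta$ is given. For a finite set $F$ of row indices, let $\theta_F$ be formed from these rows. We regard it as a finite matrix by discarding all but finitely many zero columns. The equation $\theta\theta^{-1}=1$ shows that $\theta_F\in\cA$. If the $j$th row of $\theta^{-1}$ has support $F(j)$, its nonzero entries solve
\begin{equation}\label{eq:row}
x\,\theta_{F(j)}=e_j,
\end{equation}
where $e_j$ is the $j$th unit row and the $j$th column is retained. So the entries of $\theta^{-1}$ are right rational, and $\phi$ is right Ore by lemma \ref{lem:rational} and theorem \ref{th:cramer}.

Conversely, let $\phi$ be right Ore. By lemma \ref{lem:successor} with $N=0$, every $A\in\cA$ begins a tower. If $\theta$ is its matrix and $xA=b$, then $(x,0,\dots)\theta=(b,0,\dots)$, so $(x,0,\dots)=(b,0,\dots)\theta^{-1}$. The direct sum of the matrices of all towers therefore has the required property.
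\end{proof}

When $\Tor_1^R(S,S)$ vanishes, the towers detect the $S$-modules.

\begin{lemma}\label{lem:detect}
Let $\phi$ be right Ore with $\Tor_1^R(S,S)=0$, and let $\theta$ be the direct sum of the matrices of all towers. Then $\cX_\theta$ is the class of left $S$-modules. If $(*)$ holds, the same is true when only strict towers are used.
\end{lemma}
\begin{proof}
In the second case, read `strict tower' for `tower' throughout. By lemma \ref{lem:tower}, $\cX_\theta$ contains the $S$-modules. Let $N\in\cX_\theta$. Every $A\in\cA$ begins a tower, so $N\in\cD_A$; that is, $(\cok A)\otimes N=0$. Now $\cok\phi$ is a direct limit of modules $\cok t$ with $t\in\sigma_\phi$, and these have presentation matrices in $\cA$. Hence $N\to S\otimes N$ is surjective.

Let $N'$ be its kernel. It lies in $\cX_\theta$ by the snake lemma. Writing an $S$-module as a factor of a free one shows that $\Tor_1^R(S,-)$ vanishes on $S$-modules, and it follows that $S\otimes N'=0$. Take $z_0\in N'$ and let $A_0$ be the $0\times1$ matrix. Repeated use of lemma \ref{lem:successor} gives a tower and elements $z_n\in K(A_n,N')$ with $z_n=Z_nz_{n+1}$. Since $N'\in\cX_\theta$, lemma \ref{lem:tower} forces $z_0=0$. Thus $N\cong S\otimes N$.
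\end{proof}

Let $\Theta$ be a set of maps between projective left modules. We call $\phi$ the \emph{universal localisation at $\Theta$} if $S\otimes\theta$ is an isomorphism for all $\theta\in\Theta$, and every homomorphism $R\to S'$ with this property factors uniquely through $\phi$. For finitely generated projective modules this is the usual notion, and duality allows either side to be used. In general the universal localisation need not exist: a free presentation of $\Z[1/p]$ over $\Z$ by an injective map is inverted by just those rings in which $p$ is nilpotent.

We may always replace $\Theta$ by a single row-finite matrix. To do so, take the direct sum of its members and add the identity map of a free module of sufficiently large rank.

\begin{theorem}\label{th:main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\phi$ is the universal localisation at a set of maps between projective left modules.
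\item[(ii)] $\phi$ is a right Ore epimorphism and $\Tor_1^R(S,S)=0$.
\item[(iii)] $\phi$ is an epimorphism and the class of left $S$-modules is $\cX_\theta$ for some map $\theta$ between projective left modules.
\end{enumerate}
In (i), countably generated free modules always suffice. If $\phi$ is the universal localisation at a row-finite matrix $\theta$, then $\fpmod{S}$ is the localisation of $\fpmod{R}$ at the severe right Ore set generated by the maps $\cok\theta_F\to0$, for $F$ finite, and the maps attached to the systems \eqref{eq:row}.
\end{theorem}
\begin{proof}
Lemma \ref{lem:detect} shows that (ii) implies (iii), with $\theta$ a direct sum of maps between countably generated free modules.

Assume (iii). Then $S\otimes\theta$ is an isomorphism. If $S'\otimes\theta$ is an isomorphism, the left $R$-module $S'$ lies in $\cX_\theta$ and so is an $S$-module. Right multiplications on $S'$ are $R$-linear, hence $S$-linear. We obtain a homomorphism $S\to\End(S'_{S'})=S'$ extending $R\to S'$, and it is unique because $\phi$ is an epimorphism. This proves (i).

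Now let $\phi$ be the universal localisation at a row-finite matrix $\theta$. Let $S_0$ be the subring generated by $\phi(R)$ and the entries of $\theta^{-1}$. The universal property gives a homomorphism $S\to S_0$ whose composite with the inclusion is the identity. So $S_0=S$, and $\phi$ is right Ore by theorem \ref{th:inverse}.

We claim that a right module $X$ is an $S$-module if $X^\kappa\otimes\theta$ is bijective for every cardinal $\kappa$. Let $E$ be the ring of additive endomorphisms of $X$, acting on the right. A presentation of the abelian group $X$ exhibits the right $R$-module $E=\Hom_\Z(X,X)$ as the kernel of a map $X^\kappa\to X^\lambda$. By the snake lemma $E\otimes\theta$ is bijective. So $R\to E$ factors through $S$, which proves the claim.

If $X$ is an extension of two $S$-modules, then so is each $X^\kappa$, and the claim applies. Thus $\Mod{S}$ is closed under extensions and (ii) holds.

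Finally, let $\Sigma\subseteq\sigma_\phi$ be the set of maps in the last sentence of the theorem, and let $X\in\Sigma^\perp$. The maps of the first kind make $X\otimes\theta$ injective, and those of the second kind make it surjective. Since $\Sigma^\perp$ is closed under products, the claim shows that $X$ is an $S$-module. So $\Sigma$ defines $\phi$ by lemma \ref{lem:define}.
\end{proof}

\section{Silting epimorphisms}

A map $\theta$ between projective left modules is \emph{partial silting} if $\cD_\theta$ is a torsion class containing $\cok\theta$. An epimorphism $\phi$ is \emph{silting} if the class of left $S$-modules is $\cX_\theta$ for such a map \cite{AMV2}. For us this term always refers to left modules. By theorem \ref{th:main}, silting epimorphisms are right Ore. We now find out which severe right Ore sets belong to them.

We use one result from silting theory. If $\theta$ is partial silting, then $\cD_\theta=\bigcap_{\delta\in\Delta}\cD_\delta$ for some set $\Delta$ of maps between finitely generated projective left modules; see \cite[theorem 3.12]{AMV1} together with \cite[theorem 2.3]{AH} or \cite[theorem 6.3]{MS}. The condition $N\in\cD_\delta$ says that $C\otimes N=0$, where $C$ is the cokernel of the dual of $\delta$. On choosing a free presentation of $C$, we may take $\Delta$ to consist of finite matrices.

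Let $\tau_\phi$ be the set of maps $s\in\sigma_\phi$ such that $\Tor_1^R(s,S)$ is surjective. A condition of this kind appears in Bousfield's work on homology localisation \cite{Bou}.

\begin{lemma}\label{lem:tau}
The set $\tau_\phi$ is a severe right Ore set.
\end{lemma}
\begin{proof}
It contains the isomorphisms and is closed under composition. Let $s\colon M\to L$ lie in $\tau_\phi$, and let $s'\colon M'\to L'$ be a pushout of $s$. There is an exact sequence $M\to L\oplus M'\to L'\to0$ whose first map becomes injective on tensoring with $S$. Hence $\Tor_1^R(L\oplus M',S)\to\Tor_1^R(L',S)$ is surjective. The image of $\Tor_1^R(L,S)$ equals that of $\Tor_1^R(M,S)$, which lies in that of $\Tor_1^R(M',S)$. So $s'\in\tau_\phi$.

If $a\colon L\to C$ satisfies $as=0$, then the kernel of $C\to\cok a$ is a factor of $\cok s$. It is therefore killed by $-\otimes S$, and so $C\to\cok a$ lies in $\tau_\phi$.
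\end{proof}

\begin{theorem}\label{th:silting}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\phi$ is a silting epimorphism.
\item[(ii)] $\phi$ is defined by a set of maps in $\fpmod{R}$ whose codomains are projective.
\item[(iii)] $\tau_\phi$ defines $\phi$.
\item[(iv)] $\phi$ satisfies $(*)$.
\end{enumerate}
\end{theorem}
\begin{proof}
A map in $\sigma_\phi$ with projective codomain lies in $\tau_\phi$. So (ii) implies (iii), and (iii) implies (iv), by lemmas \ref{lem:define} and \ref{lem:tau}.

\medskip
\emph{(iv) implies (i).} The map $\phi$ is right Ore, and $\Tor_1^R(S,S)=0$ because $\Tor$ commutes with direct limits. Let $\theta\colon P\to Q$ be the direct sum of the matrices of all strict towers. By lemma \ref{lem:detect}, $\cX_\theta$ is the class of left $S$-modules. Let $\cD$ be the torsion class $\bigcap_{A\in\cA}\cD_A$. Every $A\in\cA$ begins a strict tower, so $\cD_\theta\subseteq\cD$.

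For the reverse inclusion, take $N\in\cD$ and a strict tower, and write $K_n=K(A_n,N)$. Fix $n\ge1$, and let $B$ be a matrix witnessing that $(A_n,Z_{n-1})$ is strict. We claim that
\[
W=\begin{pmatrix}B&Z_n\\0&D_{n+1}\end{pmatrix}
\]
lies in $\cA$. Given columns $u,v$ over $S$, solve $A_{n+1}z=\col{A_nu}{v}$. Then $u-Z_nz\in K(A_n,S)$, so it equals $By$ for some $y$, and $W\col{y}{z}=\col{u}{v}$. This proves the claim.

It follows that for $u\in K_n$ we can solve $By+Z_nz=u$ and $D_{n+1}z=0$ in $N$. As $A_nB=0$, we have $z\in K_{n+1}$. As $Z_{n-1}B=0$, we have $Z_{n-1}u=Z_{n-1}Z_nz$. Therefore
\[
Z_{n-1}K_n=Z_{n-1}Z_nK_{n+1}\qquad(n\ge1).
\]
The Mittag-Leffler condition follows, and lemma \ref{lem:tower} gives $\cD_\theta=\cD$.

It remains to arrange that the cokernel lies in $\cD$, which we do as in \cite{MS}. Put $\theta_0=\theta$. Given $\theta_n\colon P_n\to Q_n$, form $\theta_{n+1}$ by adjoining, for each map $w\colon P\to Q_n$, a new copy $z$ of the basis of $Q$ and the relations $\theta z=w$. Let $\theta_\infty$ be the union. Any finite column over $\cok\theta_\infty$ comes from some $Q_n$, and each $A\in\cA$ is the first block of rows of a summand of $\theta$. Hence $\cok\theta_\infty\in\cD$.

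The matrix $\theta_\infty$ is block lower triangular. Its first diagonal block is $\theta$ and the others are direct sums of copies of $\theta$. Solving equations one block at a time shows that $\cD_{\theta_\infty}=\cD_\theta$. It also shows that, for $N\in\cD_\theta$, every element of the kernel of $\Hom(\theta,N)$ extends to an element of the kernel of $\Hom(\theta_\infty,N)$. Hence $\cX_{\theta_\infty}=\cX_\theta$. So $\theta_\infty$ is partial silting and $\phi$ is silting.

\medskip
\emph{(i) implies (ii).} Let $\theta\colon P\to Q$ be a partial silting map for $\phi$ and put $T=\cok\theta$, so that $S\otimes T=0$. We may assume that $P$ and $Q$ are free. Choose a set $\Delta$ of finite matrices for $\theta$ as above. Since $S\in\cD_\theta$, we have $\Delta\subseteq\cA$.

Let $\Sigma$ consist of all maps in $\sigma_\phi$ with projective codomain, and let $X\in\Sigma^\perp$. By lemma \ref{lem:define} we must show that $X$ is an $S$-module. Put $N=\Hom_\Z(X,\Q/\Z)$. The dual of $X\to X\otimes S$ is $\Hom_R(S,N)\to N$, so it is enough to show that $N\in\cX_\theta$. For finitely presented $M$, the group $M\otimes N$ is the dual of $\Hom(M,X)$. Hence $s\otimes N$ is bijective for all $s\in\Sigma$. Taking $s$ to be $\cok A\to0$ with $A\in\Delta$ gives $N\in\cD_\theta$. We are left to prove that $\Hom(T,N)=0$.

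We first embed $T$ as a summand in a module with a convenient presentation. Put $E_0=P$. Form $E_{n+1}$ from $E_n$ by adjoining, for each $A\in\Delta$ and each column $w$ over $E_n$ of the appropriate length, a block $z$ of new generators with relations $Az=w$. The direct limit $E$ lies in $\cD_\theta$, so the map $P\to E$ factors through $\theta$ by way of some $h\colon Q\to E$. Let $F$ be the pushout of $Q\leftarrow P\to E$. The factor of $F$ by the image of $E$ is $T$, and $y\mapsto y-h(y)$, for $y\in Q$, induces a section $T\to F$. So we may regard $T$ as the image of an idempotent endomorphism $e$ of $F$.

The module $F$ is generated by a basis of $Q$ and the blocks. The relations of each block involve only finitely many generators from earlier stages. Call a finite set $\lambda$ of basis elements and blocks \emph{closed} if it contains every generator occurring in the relations of its blocks. By induction on the stage, each finite set lies in a closed one. Thus $F=\varinjlim F_\lambda$, where $F_\lambda$ is given by the generators and relations belonging to the closed set $\lambda$. Since $\Delta\subseteq\cA$, we can solve equations over $S$ one block at a time. This shows that the matrix of relations of $F_\lambda$ lies in $\cA$. It also shows that $\Hom(i,S)$ is surjective for each transition map $i\colon F_\lambda\to F_\mu$.

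Let $x\in T$ come from $x_\lambda\in F_\lambda$. For large $\mu$, the map $e$ lifts to $e'\colon F_\lambda\to F_\mu$. We have $e(x)=x$ and $S\otimes e=0$, so on enlarging $\mu$ we may assume that $e'(x_\lambda)=i(x_\lambda)$ and $S\otimes e'=0$. Then $f=i-e'$ kills $x_\lambda$, and $\Hom(f,S)=\Hom(i,S)$ is surjective.

Let $A$ and $A'$ be the matrices of relations of $F_\lambda$ and $F_\mu$, of sizes $p\times q$ and $p'\times q'$. Lift $f$ to matrices $Z$ and $Y$ with $AZ=YA'$. For any left module $N'$, the map $\Hom(f,N')$ is $Z\colon K(A',N')\to K(A,N')$. Consider the complex of right modules
\begin{equation}\label{eq:cone}
R^{q'}\xrightarrow{\ \col{Z}{A'}\ }R^q\oplus R^{p'}\xrightarrow{\ (A\ \ -Y)\ }R^p\longrightarrow0.
\end{equation}
It becomes exact over $S$. Indeed, $A$ is surjective over $S$. If $Au=Yv$, choose $z$ with $A'z=v$. Then $u-Zz\in K(A,S)=ZK(A',S)$, and we can correct $z$ so that $Zz=u$ as well.

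Thus the map $\cok\col{Z}{A'}\to R^p$ lies in $\Sigma$, and so \eqref{eq:cone} becomes exact on tensoring with $N$. Applying this to $\col{u}{0}$ with $u\in K(A,N)$ shows that $\Hom(f,N)$ is surjective. Every map $F_\lambda\to N$ therefore kills $x_\lambda$. Since any map $T\to N$ extends to $F$, it kills $x$. Hence $\Hom(T,N)=0$.
\end{proof}

An ordinary universal localisation satisfies (ii), so we recover the theorem of \cite{MS} that it is silting. The criteria also give the following.

\begin{theorem}\label{th:consequences}
Let $\phi\colon R\to S$ be an epimorphism between arbitrary rings.
\begin{enumerate}
\item[(i)] If $S$ is flat as a left $R$-module, then $\phi$ is silting.
\item[(ii)] If $S$ is finitely presented as a right $R$-module and $\Tor_1^R(S,S)=0$, then $\phi$ is silting.
\item[(iii)] If $\phi$ and $\psi\colon S\to S'$ are silting, then so is $\psi\phi$.
\end{enumerate}
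\end{theorem}
\begin{proof}
In the first case $\tau_\phi=\sigma_\phi$, which defines $\phi$ by lemma \ref{lem:supply} and theorem \ref{th:cramer}. In the second, $(*)$ holds with $L=S$.

For the third, suppose that $t\colon R^p\to L$ lies in $\tau_\phi$. Then $\Tor_1^R(L,S)=0$ and $L\otimes S$ is free. So a sequence $0\to\Omega\to R^n\to L\to0$ becomes split exact over $S$ and stays exact over $S'$. Thus $\Tor_1^R(L,S')=0$ and $t\in\tau_{\psi\phi}$. By $(*)$ and lemma \ref{lem:define}, such maps define $\phi$, so every $X\in\tau_{\psi\phi}^\perp$ is an $S$-module.

Now $\psi$ is defined by maps with projective codomain. After adding identity maps, we may write each as $s\colon M\otimes S\to S^p$ with $M$ finitely presented over $R$. Then $s=(t\otimes S)^{-1}(a\otimes S)$, with $t\colon R^p\to L$ in $\tau_\phi$ and $a\colon M\to L$. Since $a\otimes S'$ is an isomorphism and $\Tor_1^R(L,S')=0$, we have $a\in\tau_{\psi\phi}$. Hence $\Hom_S(s,X)$ is bijective, and $X$ is an $S'$-module. So $\tau_{\psi\phi}$ defines $\psi\phi$.
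\end{proof}

\section{Counterexamples}

In Schofield's case the theorem holds for left and right modules alike. We first show that this symmetry is lost in general, so that the sides in theorem \ref{th:main} matter. The example is a triangular variant of Keller's homological epimorphism \cite{Kel}.

\begin{theorem}
There is a right Ore epimorphism with $\Tor_1^R(S,S)=0$ that is not a left Ore epimorphism.
\end{theorem}
\begin{proof}
Let $V$ be a valuation domain with maximal ideal $\m=\m^2\ne0$, residue field $k$ and field of fractions $K$. Let $R$ be the ring of upper triangular $2\times2$ matrices over $V$, and let $S=M_2(K)\times k$. The map $R\to k$ reduces the lower right entry modulo $\m$. Its kernel is idempotent, and $M_2(K)$ is flat over $R$ on both sides, so $\Tor_1^R(S,S)=0$.

Fix $0\ne\pi\in\m$. For $0\ne c\in V$, the element $x=(c^{-1}e_{21},0)$ of $S$ satisfies
\[
x\,(e_{22},\ c\pi e_{12})=(0,\ \pi e_{22}),
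\]
and the row $(e_{22},\ c\pi e_{12})$ lies in $\cA$. These elements and $\phi(R)$ generate $S$, so $\phi$ is right Ore.

Suppose that $Re_{11}\to L$ is a map of finitely presented left modules inverted by $S\otimes-$. Then $e_{22}L/\m e_{22}L=k\otimes L=0$, so $e_{22}L=0$ by Nakayama's lemma. If $\phi$ were left Ore, $Se_{11}$ would be a direct limit of such modules $L$. This is impossible because $e_{22}Se_{11}\cong K$.
\end{proof}

Lastly we show that neither inclusion in
\[
\{\text{silting}\}\subseteq\{\text{right Ore with }\Tor_1=0\}\subseteq\{\text{epimorphisms with }\Tor_1=0\}
\]
becomes an equality over finite dimensional algebras. The ring $\Lambda$ below and its rank inequality are those used by Frolov \cite{Fro} to construct a smooth category that is not compactly generated. We include the short proof of the inequality.

\begin{theorem}
Over any field $k$ there is a finite dimensional algebra admitting two epimorphisms with vanishing $\Tor_1$, of which the first is right Ore but not silting and the second is not right Ore.
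\end{theorem}
\begin{proof}
Let $\Lambda=k\langle t,u,u^{-1}\rangle/(ut-t^2u)$. This is the skew Laurent polynomial ring in $u$ over $V=k[t^{1/2^n}:n\ge0]$, so it is a two-sided Ore domain. Let $Q$ be its division ring of fractions. The ideal $I=\Lambda t\Lambda$ is idempotent, and $\Lambda/I=k[u,u^{-1}]$.

Suppose that some rows over $\Lambda$ are left linearly dependent over $Q$. Clear denominators and write the coefficients of a relation in the form $\sum c_iu^i$ with $c_i\in V$. Dividing on the left by the largest power of $t$ that divides all the $c_i$ gives a relation that is nontrivial modulo $I$. So the rank of a matrix over $Q$ is at least its rank over $k(u)$, and
\begin{equation}\label{eq:rank}
\dim_Q(M\otimes_\Lambda Q)\le\dim_{k(u)}(M\otimes_\Lambda k(u))
\end{equation}
for every finitely presented $M$. For projective $M$ equality holds, as we see by applying \eqref{eq:rank} also to a complement.

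The surjection $\Lambda\to\Lambda/I$ is right Ore, and its $\Tor_1$ is $I/I^2=0$. Let $s\colon M\to P$ be a map inverted by it, with $P$ projective. By \eqref{eq:rank}, $s\otimes_\Lambda Q$ is surjective and its domain has dimension at most that of its codomain. So it is bijective, and $Q\in\{s\}^\perp$. As $Q$ is not a $\Lambda/I$-module, theorem \ref{th:silting} shows that this epimorphism is not silting.

Since $Q$ is flat on both sides and $IQ=QI=Q$, the map $\Lambda\to\Lambda/I\times Q$ is also an epimorphism with vanishing $\Tor_1$. By \eqref{eq:rank}, the module $0\times Q$ is not induced from any finitely presented $\Lambda$-module. So this epimorphism is not right Ore.

By \cite{NRS}, every finitely presented $k$-algebra is Morita equivalent to an ordinary universal localisation of a finite dimensional algebra. Let $R\to\Lambda'$ be such a localisation for $\Lambda$. The properties in question are Morita invariant, by lemma \ref{lem:define} and theorem \ref{th:silting}. So we may transport our two epimorphisms to $\Lambda'$ and compose them with $R\to\Lambda'$. Both composites have vanishing $\Tor_1$, since their module categories are closed under extensions, and the first is right Ore by lemma \ref{lem:supply}. If $\Sigma$ defines one of the composites, then $\Sigma\otimes\Lambda'$ defines the corresponding epimorphism from $\Lambda'$, and projective codomains remain projective. Hence the first composite is not silting and the second is not right Ore.
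\end{proof}

\end{document}
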